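\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline\partial}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}

\begin{document}

\title[Balanced HKT manifolds: Hodge theory by induction]
{Balanced HKT manifolds: Hodge theory by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact balanced HKT manifold. By a theorem of Gentili and
Tardini, the $\del$, $\del_J$, Bott-Chern and Aeppli Laplacians have the same
kernel on $(p,0)$-forms. We give a short proof from the definitions. The
underlying identity $\del^*=[\Lambda,\del_J]$ is checked on differentials of
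holomorphic functions and then extended by induction on the degree. One
integration by parts then identifies the four kernels. The proof uses no Hodge
star operator, connection, Lefschetz decomposition or duality theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,I,J,K,g)$ be a \emph{hyperhermitian manifold} of real dimension $4n$.
Thus $I,J,K$ are integrable complex structures with $IJ=-JI=K$, and each of
them is an isometry of the Riemannian metric $g$. Bidegrees and holomorphic
functions will always refer to $I$. The forms
\[
\omega:=g(I\cdot,\cdot)\,,\qquad
\Omega:=\tfrac12\bigl(g(J\cdot,\cdot)+ig(K\cdot,\cdot)\bigr)
\]
have bidegree $(1,1)$ and $(2,0)$. One calls the metric \emph{HKT} when
$\del\Omega=0$, and \emph{balanced} when $d\omega^{2n-1}=0$.

The algebra $A^{\bullet,0}(M)$ of smooth $(\bullet,0)$-forms carries two
anticommuting differentials, $\del$ and $\del_J:=J^{-1}\delbar J$
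\cite{V02}. They define the quaternionic Dolbeault, Bott-Chern and Aeppli
cohomologies \cite{GLV}
\begin{gather*}
H^{\bullet,0}_\del(M):=\frac{\Ker\del}{\Img\del}\,,\qquad
H^{\bullet,0}_{\del_J}(M):=\frac{\Ker\del_J}{\Img\del_J}\,,\\
H^{\bullet,0}_{\mathrm{BC}}(M):=\frac{\Ker\del\cap\Ker\del_J}{\Img\del\del_J}\,,
\qquad
H^{\bullet,0}_{\mathrm{A}}(M):=\frac{\Ker\del\del_J}{\Img\del+\Img\del_J}\,.
\end{gather*}
The corresponding Laplacians are
\begin{align*}
\Delta_\del&:=\del\del^*+\del^*\del\,,\qquad\qquad
\Delta_{\del_J}:=\del_J\del_J^*+\del_J^*\del_J\,,\\
\Delta_{\mathrm{BC}}&:=\del^*\del+\del_J^*\del_J+\del\del_J\del_J^*\del^*
+\del_J^*\del^*\del\del_J+\del_J^*\del\del^*\del_J+\del^*\del_J\del_J^*\del\,,\\
\Delta_{\mathrm{A}}&:=\del\del^*+\del_J\del_J^*+\del\del_J\del_J^*\del^*
+\del_J^*\del^*\del\del_J+\del\del_J^*\del_J\del^*+\del_J\del^*\del\del_J^*\,,
\end{align*}
and we write $\cH^{p,0}_\del(M),\dots,\cH^{p,0}_{\mathrm A}(M)$ for their
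kernels in $A^{p,0}(M)$. The aim of this note is a simpler proof of the main
theorem of Gentili and Tardini \cite[Theorem 1.1]{GT}.

\begin{theorem}[Propositions \ref{prop:harmonic}, \ref{prop:cohomology}]
\label{thm:main}
Let $M$ be a compact balanced HKT manifold. Then, in each degree $p$,
\[
\cH^{p,0}_\del(M)=\cH^{p,0}_{\del_J}(M)=\cH^{p,0}_{\mathrm{BC}}(M)
=\cH^{p,0}_{\mathrm A}(M)
\]
and
\[
H^{p,0}_\del(M)\cong H^{p,0}_{\del_J}(M)\cong H^{p,0}_{\mathrm{BC}}(M)
\cong H^{p,0}_{\mathrm A}(M)\,.
\]
\end{theorem}

The geometric content of the theorem lies in the identity
\begin{equation}\label{eq:key}
\del^*=[\Lambda,\del_J]\,,\qquad\text{where }\Lambda:=(\Omega\wedge-)^*.
\end{equation}
In \cite{GT} it is obtained by quoting Verbitsky's commutation relations
\cite{V02} and his characterization of balanced HKT metrics \cite{V09}. The
proof there continues with a fourth order formula for $\Delta_{\mathrm{BC}}$,
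analogous to the K\"ahler one in \cite{S}. It reaches the Aeppli space by a
dimension count, which relies on a Hard Lefschetz theorem and on the duality
between Bott-Chern and Aeppli cohomology \cite{GLV}.

Here we prove \eqref{eq:key} as well. The closest earlier argument is
Verbitsky's, whose general scheme is explained in \cite[Sections 2 and 3.1]{V11}
(see also \cite{OV}). One shows that $\del^*$ has order two in Grothendieck's
algebraic sense, so that its commutator with $\Omega\wedge-$ is determined by
its values on functions and $1$-forms. These values are then computed with the
Hodge star, using its expression on primitive $2$-forms. This corresponds to
verifying \eqref{eq:key} in degrees one and two. We verify it in degree one
only, where it reduces to the classical fact that holomorphic functions on a
balanced manifold are harmonic. Both the theory of algebraic order and the
computation in degree two are replaced by one observation: a derivation that
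annihilates $\Omega$ commutes with $\Lambda$.

This observation is borrowed from symplectic geometry. The operator
$[\Lambda,\del_J]$ is an analogue of the Koszul-Brylinski differential
\cite{K,B}, which is known to anticommute with contractions by Hamiltonian
vector fields (see e.g. \cite{LS}). Our induction is also close in spirit to
Xu's comparison of that differential with a divergence operator
\cite[Section 4]{X}.

Once \eqref{eq:key} is known, we expand $\Delta_\del$ into four terms, as is
done for closed forms in the proof of the $\del\del_J$-lemma in \cite{GLV}.
This expansion treats the Bott-Chern and Aeppli spaces together, so the fourth
order formula, Hard Lefschetz and duality are not needed. Beyond the facts
recalled above, the equality of the harmonic spaces uses only linear algebra
and Stokes' theorem. For the cohomology groups we also use the classical Hodge
theorem for $\Delta_\del$.

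\medskip
Section \ref{sec:identities} contains the proof of \eqref{eq:key}, and Section
\ref{sec:hodge} completes the proof of Theorem \ref{thm:main}. Section
\ref{sec:formality} is a complement, in which the formality results of
\cite{GT} are recovered from the same computation and the argument of
\cite{DGMS}.

\section{Commutation relations on HKT manifolds}\label{sec:identities}

In this section $M$ is a compact HKT manifold. We first fix the notation.

We let $J$ act on forms by $J\alpha=\alpha(J\cdot,\dots,J\cdot)$. The pointwise
Hermitian product $\langle\cdot,\cdot\rangle$ on $(\bullet,0)$-forms is the one
for which the increasing wedge products of a unitary coframe are orthonormal.
Its integral against $\omega^{2n}/(2n)!$ is denoted by $(\cdot,\cdot)$. Other
usual conventions change $\del_J$ and the adjoints by nonzero constants, which
does not affect Theorem \ref{thm:main}.

The map $\cJ\alpha:=J\bar\alpha$ is an antiunitary automorphism of the algebra
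$A^{\bullet,0}(M)$. It fixes $\Omega$, hence commutes with $\Lambda$, and
$\cJ^2=(-1)^p$ in degree $p$. By the definition of $\del_J$,
\begin{equation}\label{eq:conj}
\cJ^{-1}\del\cJ=\del_J\,,\qquad \cJ^{-1}\del_J\cJ=-\del\,.
\end{equation}
In particular $\del_J\Omega=0$.

For a $(1,0)$-form $\xi$ put $\iota_\xi:=(\xi\wedge-)^*$. This is the
contraction with the $(1,0)$-vector field $X$ such that $g(X,\cdot)=\bar\xi$,
and it commutes with $\Lambda$. From $KX=-iJX$ we get
$\iota_\xi\Omega=g(JX,\cdot)=-\cJ\xi$. For a real function $f$ we have
$\del_Jf=-\cJ\del f$, and therefore
\begin{equation}\label{eq:ham}
\iota_{\del f}\Omega=\del_Jf\,,\qquad \iota_{\del_Jf}\Omega=-\del f\,.
\end{equation}

Our goal is the vanishing of the differential operator
\[
R:=\del^*-[\Lambda,\del_J]\colon A^{p,0}(M)\to A^{p-1,0}(M)\,.
\]
The first lemma starts the induction, and the second provides the inductive
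step.

\begin{lemma}\label{lem:one}
The operator $R$ is $C^\infty(M)$-linear on $A^{1,0}(M)$, and it vanishes there
if $g$ is balanced.
\end{lemma}

\begin{proof}
On $(1,0)$-forms $R=\del^*-\Lambda\del_J$. For $\eta\in A^{1,0}(M)$ and a real
function $f$,
\begin{align*}
\del^*(f\eta)-f\del^*\eta&=-\langle\eta,\del f\rangle\,,\\
\Lambda\del_J(f\eta)-f\Lambda\del_J\eta
&=\langle\del_Jf\wedge\eta,\Omega\rangle
=\langle\eta,\iota_{\del_Jf}\Omega\rangle=-\langle\eta,\del f\rangle\,,
\end{align*}
by the Leibniz rule and \eqref{eq:ham}. Hence $R(f\eta)=fR\eta$.

It now suffices to show that $R(\del z)=0$ for every local holomorphic function
$z$. Since $\del_Jz=J^{-1}\delbar z=0$, we have
$\del_J\del z=-\del\del_Jz=0$. If $g$ is balanced, then for every function
$\varphi$ with compact support in the domain of $z$,
\[
(2n-1)!\,(\del\varphi,\del z)
=i\int_M\del\varphi\wedge d\bar z\wedge\omega^{2n-1}
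=i\int_M d\bigl(\varphi\,d\bar z\wedge\omega^{2n-1}\bigr)=0\,.
\]
So $\del^*\del z=0$ too.
\end{proof}

\begin{lemma}\label{lem:derivation}
Let $D$ be a $\mathbb C$-linear derivation of degree $0$ of
$A^{\bullet,0}(M)$. If $D\Omega=0$, then $[D,\Lambda]=0$.
\end{lemma}

\begin{proof}
The reason is that $\Lambda$ is the contraction with the bivector inverse to
$\Omega$. In detail, derivations are local, so we may work with a local unitary
frame $Z_1,\dots,Z_{2n}$ of $T^{1,0}M$ such that $Z_{2k}=J\bar Z_{2k-1}$. Let
$\xi^a$ be the dual coframe and $\iota_a:=\iota_{\xi^a}$. Then
\[
\Omega=\sum_k\xi^{2k-1}\wedge\xi^{2k}
=\tfrac12\sum_{a,b}W_{ab}\,\xi^a\wedge\xi^b\,,\qquad
\Lambda=-\tfrac12\sum_{a,b}W_{ab}\,\iota_a\iota_b\,,
\]
where $W$ is a constant skew-symmetric matrix with $W^2=-1$. Being a derivation
of degree $-1$, the commutator $[D,\iota_a]$ is a contraction, say
$\sum_c m_{ac}\iota_c$. Applying $D$ to $\iota_b\iota_a\Omega=W_{ab}$ gives
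$mW+Wm^T=0$. Multiplying by $W$ on the left and on the right, we get
$Wm+m^TW=0$. Thus
\[
[D,\Lambda]=-\tfrac12\sum_{a,b}(m^TW+Wm)_{ab}\,\iota_a\iota_b=0\,.\qedhere
\]
\end{proof}

\begin{prop}[cf. \cite{V02}]\label{prop:identities}
If $M$ is a compact balanced HKT manifold, then on $A^{\bullet,0}(M)$
\[
\del^*=[\Lambda,\del_J]\,,\qquad \del_J^*=-[\Lambda,\del]\,.
\]
\end{prop}

\begin{proof}
Let $f$ be a real function and $\iota:=\iota_{\del f}$. The operator
$D:=\del_J\iota+\iota\del_J$ is the anticommutator of two odd derivations, so
it is a derivation of degree $0$. By \eqref{eq:ham} and the HKT condition,
\[
D\Omega=\del_J\del_Jf+\iota\,\del_J\Omega=0\,.
\]
As $\iota$ commutes with $\Lambda$, Lemma \ref{lem:derivation} gives
\[
[\Lambda,\del_J]\,\iota+\iota\,[\Lambda,\del_J]=[\Lambda,D]=0\,.
\]
Also $\del^*\iota+\iota\del^*=0$, because $\del$ anticommutes with
$\del f\wedge-$. Hence $R$ anticommutes with $\iota_{\del f}$.

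We show that $R=0$ on $A^{p,0}(M)$ by induction on $p$. This is trivial for
$p=0$, and it is Lemma \ref{lem:one} for $p=1$. If $p\geq2$ and
$\alpha\in A^{p,0}(M)$, the inductive hypothesis yields
\[
\iota_{\del f}R\alpha=-R\,\iota_{\del f}\alpha=0
\]
for every real $f$. The forms $\del f$ span the $(1,0)$-covectors at each
point, and $R\alpha$ has positive degree, so $R\alpha=0$.

The second identity follows from the first on conjugating by the antiunitary
map $\cJ$ and using \eqref{eq:conj}.
\end{proof}

\section{Hodge theory on balanced HKT manifolds}\label{sec:hodge}

Let $M$ be a compact balanced HKT manifold. Insert the identities of
Proposition \ref{prop:identities} into the definitions of $\Delta_\del$ and
$\Delta_{\del_J}$. Since $\del_J\del=-\del\del_J$, both become the same
operator:
\begin{equation}\label{eq:Delta}
\Delta:=\Delta_\del=\Delta_{\del_J}
=\del\Lambda\del_J-\del_J\Lambda\del-\del\del_J\Lambda-\Lambda\del\del_J\,.
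\end{equation}
Set $\cH:=\Ker\Delta$. Both halves of Theorem \ref{thm:main} can be read off
from \eqref{eq:Delta}.

\begin{prop}\label{prop:harmonic}
The kernels of $\Delta_\del$, $\Delta_{\del_J}$, $\Delta_{\mathrm{BC}}$ and
$\Delta_{\mathrm A}$ are all equal to $\cH$.
\end{prop}

\begin{proof}
Each of the four Laplacians is a sum of operators of the form $T^*T$, so its
kernel is the common kernel of those $T$. Hence the forms in $\cH$ are
annihilated by $\del,\del^*,\del_J,\del_J^*$, while
\begin{align*}
\Delta_{\mathrm{BC}}\alpha=0&\iff
\del\alpha=0\,,\quad\del_J\alpha=0\,,\quad\del_J^*\del^*\alpha=0\,,\\
\Delta_{\mathrm{A}}\alpha=0&\iff
\del^*\alpha=0\,,\quad\del_J^*\alpha=0\,,\quad\del\del_J\alpha=0\,.
\end{align*}
So $\cH$ lies in both kernels. Conversely, \eqref{eq:Delta} gives
\[
(\Delta\alpha,\alpha)=(\Lambda\del_J\alpha,\del^*\alpha)
-(\Lambda\del\alpha,\del_J^*\alpha)
-(\Lambda\alpha,\del_J^*\del^*\alpha)
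-(\Lambda\del\del_J\alpha,\alpha)\,.
\]
Either set of conditions makes all four terms vanish. The left-hand side equals
$\|\del\alpha\|^2+\|\del^*\alpha\|^2$, so in both cases $\alpha\in\cH$.
\end{proof}

The isomorphisms in Theorem \ref{thm:main} now follow from the general fact
that each of the four cohomologies is isomorphic to its space of harmonic forms
(see \cite[Section 5]{GLV}). We include a direct argument, which avoids fourth
order elliptic operators. It uses the Hodge theorem
\cite[Chapter 0, Section 6]{GH} in its complex conjugate form: on a compact
Hermitian manifold,
$A^{p,0}(M)=\cH^{p,0}_\del(M)\oplus\Delta_\del A^{p,0}(M)$.

\begin{prop}\label{prop:cohomology}
Sending a form to its class maps $\cH$ isomorphically onto each of
$H^{\bullet,0}_\del(M)$, $H^{\bullet,0}_{\del_J}(M)$,
$H^{\bullet,0}_{\mathrm{BC}}(M)$ and $H^{\bullet,0}_{\mathrm A}(M)$.
\end{prop}

\begin{proof}
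The space $\cH$ is contained in $\Ker\del\cap\Ker\del_J$ and is orthogonal to
$E:=\Img\del+\Img\del_J$. So the four maps are well defined and injective.

For surjectivity, write a given form as $\alpha=h+\Delta\beta$ with $h\in\cH$.
Each $T\in\{\del,\del_J,\del\del_J\}$ commutes with
$\Delta=\Delta_\del=\Delta_{\del_J}$, so $T\alpha=\Delta T\beta$. Thus
$T\alpha=0$ forces $T\beta\in\cH\cap E=\{0\}$. By \eqref{eq:Delta},
\begin{align*}
\del\alpha=0&\implies\alpha-h=\del\del^*\beta\,,\\
\del_J\alpha=0&\implies\alpha-h=\del_J\del_J^*\beta\,,\\
\del\alpha=\del_J\alpha=0&\implies\alpha-h=-\del\del_J\Lambda\beta\,,\\
\del\del_J\alpha=0&\implies
\alpha-h=\del[\Lambda,\del_J]\beta-\del_J\Lambda\del\beta\,.
\end{align*}
In each cohomology, therefore, $h$ represents the class of $\alpha$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Formality}\label{sec:formality}

A hypercomplex manifold satisfies the \emph{$\del\del_J$-lemma} if
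$\Ker\del_J\cap\Img\del=\Img\del\del_J$ in $A^{\bullet,0}(M)$. An HKT manifold
is an \emph{$\mathrm{SL}(n,\mathbb H)$-manifold} precisely when
$\Theta=\rho\,\Omega^n$ is holomorphic for some function $\rho>0$ (see
\cite[Section 3.4]{GLV}). Since the balanced condition was used only to start
the induction, our argument also proves the following result of \cite{GLV}.

\begin{prop}\label{prop:ddJ}
The $\del\del_J$-lemma holds on every compact HKT
$\mathrm{SL}(n,\mathbb H)$-manifold.
\end{prop}

\begin{proof}
Define $(\cdot,\cdot)$ and the adjoints using the volume form
$\mu:=\Omega^n\wedge\bar\Theta$. The only step in Sections
\ref{sec:identities} and \ref{sec:hodge} that depends on the choice of volume
form is the vanishing statement in Lemma \ref{lem:one}, so we prove it again.

For a $(2,0)$-form $\gamma$ we have
$(\Lambda\gamma)\,\Omega^n=n\,\gamma\wedge\Omega^{n-1}$, as one sees in the
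coframe of Lemma \ref{lem:derivation}. Hence, for $\eta\in A^{1,0}(M)$,
\[
\int_M(\Lambda\del\eta)\,\mu
=n\int_Md\bigl(\eta\wedge\Omega^{n-1}\wedge\bar\Theta\bigr)=0\,.
\]
The function $\Lambda\del_J\eta=\overline{\Lambda\del\cJ\eta}$ then has
integral zero, and so does $\del^*\eta$. Thus $\int_M(R\eta)\,\mu=0$ for all
$\eta$. Replacing $\eta$ by $\overline{R\eta}\,\eta$ and using
$C^\infty(M)$-linearity, we get $R\eta=0$.

Now let $\alpha\in\Ker\del_J\cap\Img\del$. The proof of Proposition
\ref{prop:cohomology} gives $\alpha=h-\del\del_J\Lambda\beta$, where
$h\in\cH\cap E=\{0\}$. The opposite inclusion is clear.
\end{proof}

Recall that a differential graded algebra is \emph{formal} if a chain of
quasi-isomorphisms joins it to one with zero differential. The next statement
is \cite[Theorem 1.2]{GT}. As in \cite{GT}, the proof is the argument of
Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, and we claim no novelty
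for it.

\begin{theorem}
If the $\del\del_J$-lemma holds on a compact hypercomplex manifold $M$, then
$(A^{\bullet,0}(M),\del)$ is formal. This applies in particular to compact HKT
$\mathrm{SL}(n,\mathbb H)$-manifolds.
\end{theorem}

\begin{proof}
The subalgebra $Z:=\Ker\del_J$ and its ideal $B:=\Img\del_J$ are preserved by
$\del$. Applying $\cJ$ to the $\del\del_J$-lemma gives $\Ker\del\cap B=\del B$,
so $(B,\del)$ is acyclic. Consider the morphisms of differential graded
algebras
\[
(A^{\bullet,0}(M),\del)\longleftarrow(Z,\del)\longrightarrow(Z/B,\del)\,.
\]
The projection has kernel $B$. The cokernel of the inclusion is identified with
$B$ by $\del_J$, up to a shift of degree and the sign of the differential. So
both are quasi-isomorphisms. Finally
$\del Z\subseteq Z\cap\Img\del\subseteq B$, so the differential of $Z/B$ is
zero. The last assertion follows from Proposition \ref{prop:ddJ}.
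\end{proof}

\end{document}
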